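\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Running Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Irreducible extensions of end-periodic graph maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mapping torus of every end-periodic homotopy equivalence of an infinite graph embeds, preserving flowlines, in the mapping torus of a homotopy equivalence of a finite graph that has no new periodic subgroups of infinite index. On fundamental groups the image is a retract, and the larger group is hyperbolic relative to it. The same method shows that a fully irreducible automorphism of $F_\infty$ with finitely generated mapping torus extends to an atoroidal, fully irreducible automorphism in finite rank, which answers a question of Linton. The extension needs two more generators than the vertex group of a suitable HNN splitting, and two is optimal.
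\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An end-periodic map of an infinite surface or graph acts as a shift outside a compact core. One way to study such a map is to place its mapping torus inside a compact one, where the finite-type theory applies. For surfaces, the mapping torus has a natural compactification \cite{Fen}. When the map is atoroidal, Landry--Minsky--Taylor \cite{LMT} glue two copies of this compactification to form a closed fibered 3-manifold with pseudo-Anosov monodromy.

End-periodic graph maps were introduced by Meadow-MacLeod \cite{MM} and studied further by He--Wu \cite{HW}. Smith \cite{Smi} adapted the gluing construction to graphs, under the name \emph{coupling}. He proved that every end-periodic mapping class has some representative $g$ whose mapping torus $Z_g$ admits a $\pi_1$-injective, flow-preserving embedding in the mapping torus of a homotopy equivalence of a finite graph. On the algebraic side, Linton \cite[Theorem 1.2]{LinA} proved a conjecture of Chong--Wise \cite{CW}: every finitely generated free-by-cyclic group $G$ embeds in some $F_n\rtimes\ZZ$. In his construction $G$ is a retract, and the larger group is hyperbolic relative to $G$.

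Neither result supplies the analog of a pseudo-Anosov monodromy. Some fully irreducible end-periodic maps have only reducible couplings, as our running example shows. Linton notes that his automorphisms are never fully irreducible, and asks whether a fully irreducible automorphism with finitely generated mapping torus always extends to a fully irreducible automorphism in finite rank \cite[Question 1.6]{LinA} (cited in \cite{Smi} as Question 1.4). The corresponding statement for injective endomorphisms is due to Chong--Wise \cite{CW}. We answer Linton's question as a special case of a theorem that has no irreducibility hypothesis.

\subsection{Main findings}

For an automorphism $\psi$ of a free group $\FF$ of any rank, put
\[
G_\psi=\FF\rtimes_\psi\ZZ=\gen{\FF,t\mid t^{-1}wt=\psi(w),\ w\in\FF}.
\]
A \emph{periodic subgroup} of $\psi$ is a nontrivial finitely generated $H\le\FF$ such that $\psi^p(H)$ is conjugate to $H$ for some $p\ge1$. Equivalently, the normalizer of $H$ in $G_\psi$ is not contained in $\FF$. We call $\psi$ \emph{atoroidal} if no cyclic subgroup is periodic, and \emph{fully irreducible} if no proper free factor is a periodic subgroup.

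Any extension of $\psi$ inherits the periodic subgroups of $\psi$, and in finite rank all subgroups of finite index are periodic. The following definition asks that there be no others.

\begin{definition}\label{def:ext}
An automorphism $\Phi$ of a free group $F$ of finite rank $n$ is an \emph{irreducible extension} of $\psi$, of \emph{rank} $n$, if $\FF$ is embedded in $F$ so that $\Phi|_\FF=\psi$, and the resulting inclusion $G_\psi\le G_\Phi$ has these properties:
\begin{enumerate}
\item $G_\psi$ is a proper retract of $G_\Phi$.
\item If $H$ is a periodic subgroup of $\Phi$ of infinite index in $F$, then the normalizer of $H$ in $G_\Phi$ is conjugate into $G_\psi$.
\end{enumerate}
\end{definition}

Our first theorem applies to the given map $g$, with no change of graph or representative.

\begin{mainthm}\label{thm:A}
Let $g\colon\Gamma\to\Gamma$ be an end-periodic homotopy equivalence of an infinite connected graph with finitely many ends. For every sufficiently large $n$ there are a finite connected graph $\Theta$ of rank $n$, a homotopy equivalence $f\colon\Theta\to\Theta$, and a $\pi_1$-injective, flow-preserving embedding $Z_g\to Z_f$ which makes $f_*$ an irreducible extension of $g_*$. Moreover, $\pi_1(Z_f)$ is hyperbolic relative to $\pi_1(Z_g)$.
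\end{mainthm}

The algebraic version comes with an explicit rank. A finitely generated $G_\psi$ is an HNN extension of a finitely generated free group along two free factors. The \emph{width} $r(\psi)$ is the least rank of the vertex group among those splittings in which an edge group and $t$ generate $G_\psi$ (Definition~\ref{def:window}).

\begin{mainthm}\label{thm:B}
Suppose $G_\psi$ is finitely generated. For every $n\ge\max\{r(\psi)+2,\,3\}$, there is an irreducible extension $\Phi$ of $\psi$ of rank $n$ such that $G_\Phi$ is hyperbolic relative to $G_\psi$.
\end{mainthm}

\begin{maincor}\label{cor:C}
If $\psi$ is atoroidal, then so is every irreducible extension of $\psi$. If $\FF$ has infinite rank and $\psi$ is fully irreducible, then every irreducible extension is atoroidal and fully irreducible. In particular, Linton's question has a positive answer.
\end{maincor}

The bound in Theorem~\ref{thm:B} cannot be lowered. One might hope that in the fully irreducible case a fixed rank would do, at least if all extra requirements on the embedding are dropped. This is false as well.

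\begin{mainthm}\label{thm:D}
\leavevmode
\begin{enumerate}
\item For every $r\ge1$ there is an automorphism of width $r$ with no irreducible extension of rank less than $r+2$.
\item For every $m\ge2$ there is a fully irreducible $\psi\in\Aut(F_\infty)$, induced by an end-periodic map, with $\chi(G_\psi)=-1$ and $r(\psi)\le m+2$, such that $G_\psi$ is not isomorphic to a subgroup of any $F_n\rtimes\ZZ$ with $n<m$.
\end{enumerate}
\end{mainthm}

Following \cite{CW,LinA}, we extend a partially defined map after adding generators. The new ingredient is an integer-valued function on conjugacy classes of finitely generated subgroups. A suitable product of Nielsen moves strictly increases it on every subgroup of infinite index that is not conjugate into a prescribed free factor (Proposition~\ref{prop:monotone}). Clay--Pettet \cite{CP} earlier built fully irreducible automorphisms from products of twists. Our counting argument plays the part of the theorem of Bestvina--Feighn--Handel \cite{BFH} that a finitely generated subgroup carrying the lamination of a fully irreducible automorphism has finite index. Neither of these results is used.

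\subsection{Consequences and further questions}

Linton \cite[\S1.1]{LinB} deduced from work of Mutanguha \cite{Mut} that, for $\Phi\in\Aut(F_n)$ atoroidal and fully irreducible, every finitely generated subgroup of infinite index in $G_\Phi$ is hyperbolic and locally quasi-convex. We obtain the converse.

\begin{maincor}\label{cor:E}
For a nontrivial finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is free-by-$\ZZ$, hyperbolic and locally quasi-convex.
\item $G$ is a proper retract of $G_\Phi$ for some atoroidal, fully irreducible $\Phi\in\Aut(F_n)$.
\item $G$ embeds with infinite index in $G_\Phi$ for some such $\Phi$.
\end{enumerate}
\end{maincor}

For instance, the fundamental group of every closed hyperbolic surface is such a retract.

Two questions are left open. We do not claim that $f$ in Theorem~\ref{thm:A} is a train track map. Can this be arranged for a suitable representative of a fully irreducible end-periodic class? That would give an analog of the spun pseudo-Anosov maps of \cite{LMT}. Also, for the groups in Theorem~\ref{thm:D}(2) we only locate the least possible $n$ between $m$ and $m+4$.

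\section{End-periodic maps and their mapping tori}

\subsection{Blocks and semiflows}

Graphs are locally finite, and graph maps take vertices to vertices and edges to edge paths. Throughout this section, $g\colon\Gamma\to\Gamma$ is as in Theorem~\ref{thm:A}. We use end-periodicity only through the block decomposition of \cite[\S2.3]{Smi}. For a large enough core, it partitions $\Gamma$ into sets $B_i$, $i\in\ZZ$, each a finite union of open cells, such that:
\begin{enumerate}
\item[(B1)] $g$ restricts to a homeomorphism $\Gamma-(B_{-1}\cup B_0)\to\Gamma-(B_0\cup B_1)$, which takes cells to cells and $B_i$ onto $B_{i+1}$ for $i\ne-1,0$;
\item[(B2)] $g(B_{-1}\cup B_0)\subseteq B_0\cup B_1$.
\end{enumerate}

The mapping torus $Z_g=\Gamma\times[0,1]/(x,1)\sim(g(x),0)$ carries the semiflow that increases the second coordinate. An embedding $\iota$ between mapping tori is \emph{flow-preserving} if, for each point $z$, it takes the forward orbit of $z$ to an initial part of the forward orbit of $\iota(z)$. As in \cite{Smi}, an increasing reparameterization of time is allowed.

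Fix a vertex $*\in B_0$ and an edge path $\gamma$ from $*$ to $g(*)$. Put $\FF=\pi_1(\Gamma,*)$ and define $\psi=g_*$ by $\psi[w]=[\gamma\cdot g(w)\cdot\gamma^{-1}]$. Then $\pi_1(Z_g,*)=G_\psi$, where $t$ is the path $\{*\}\times[0,1]$ followed by $\gamma^{-1}$.

\begin{example}
Let $\Gamma$ be the real line, with edges $s_i=[i,i+1]$, a loop $c_i$ at each integer $i$, and one more loop $a$ at $0$. Put
\[
g(s_i)=s_{i+1},\qquad g(c_i)=c_{i+1},\qquad g(a)=s_0^{-1}\,a\,s_0\,c_1 .
\]
Then $\psi(c_i)=c_{i+1}$ and $\psi(a)=ac_1$, so $G_\psi$ is free on $a$ and $t$. A nontrivial finitely generated subgroup of a free group has finite index in its normalizer. Hence $\psi$ has no periodic subgroups.

In any coupling of $g$ in the sense of \cite[\S3.5]{Smi}, the only edge whose first return image crosses $a$ is $a$ itself. The complement of $a$ therefore carries an invariant proper free factor, and the first return map is reducible.
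\end{example}

To avoid this obstruction, we let flowlines from outside merge into the interior of $Z_g$. Thus our embeddings, unlike those from couplings, need not have open image.

\subsection{Compressing the mapping torus}

The first step uses the product structure at infinity that underlies the compactification in \cite{Smi}.

\begin{lemma}\label{lem:compress}
There is a flow-preserving embedding $\kappa\colon Z_g\to Z_g$ with relatively compact image which is homotopic to the identity relative to $*$.
\end{lemma}

\begin{proof}
Parameterize the edges so that $g$ is linear on each edge outside $B_{-1}\cup B_0$. Define $h\colon\Gamma\to\RR$ to be $i$ on the vertices of $B_i$ and linear on edges. By (B1) and local finiteness, $h\circ g=h+1$ outside a compact set, and $h$ is proper. Extend it to a proper map $Z_g\to\RR$ by $h(x,s)=(1-s)h(x)+s\,h(g(x))$.

Let $R$ be large. On $\{|h|\ge R\}$ the semiflow increases $h$ at unit speed, and by (B1) and (B2) it can be run backward there uniquely and continuously. This gives homeomorphisms
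\[
\{h\ge R\}\cong h^{-1}(R)\times[R,\infty),\qquad \{h\le -R\}\cong h^{-1}(-R)\times(-\infty,-R],
\]
under which $h$ is the second coordinate and the semiflow is translation.

Choose an increasing homeomorphism $\eta\colon\RR\to(-R-1,R+1)$ that fixes $[-R,R]$ pointwise. Let $\kappa$ be the identity on $\{|h|\le R\}$ and $\mathrm{id}\times\eta$ on the two products. It is a homeomorphism onto $\{|h|<R+1\}$. A flowline can only pass from $\{h\le-R\}$ to $\{|h|\le R\}$ to $\{h\ge R\}$ in this order, so $\kappa$ is flow-preserving. Linear interpolation between $\eta$ and the identity gives the homotopy.
\end{proof}

\subsection{Windows}

\begin{definition}\label{def:window}
A \emph{window} for an automorphism $\psi$ of a free group $\FF$ is a pair of finitely generated subgroups $L\le F_0\le\FF$ such that
\begin{enumerate}
\item $L$ and $\psi(L)$ are free factors of $F_0$;
\item $L$ and $t$ generate $G_\psi$;
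\item the natural map $\gen{F_0,t\mid t^{-1}\ell t=\psi(\ell),\ \ell\in L}\to G_\psi$ is an isomorphism.
\end{enumerate}
Its \emph{rank} is $\rk F_0$. The \emph{width} $r(\psi)$ is the least rank of a window.
\end{definition}

Windows exist whenever $G_\psi$ is finitely generated. Indeed, \cite[Theorem 1.1]{LinA} then gives $\FF=A*(*_{i\in\ZZ}C_i)$, with $A$ and $C_0$ finitely generated and $C_i=\psi^i(C_0)$. Take
\[
L=A*C_{-m}*\dots*C_{m-1},\qquad F_0=L*C_m,
\]
with $m\ge1$ so large that $\psi(A)\le F_0$. Condition (1) holds because a free factor of $\FF$ contained in $F_0$ is a free factor of $F_0$. Condition (2) is clear, and (3) follows by eliminating the $C_i$ with $|i|>m$ from the presentation of $G_\psi$.

For $\psi=g_*$ we need windows carried by subgraphs.

\begin{lemma}\label{lem:window}
Every finite subgraph of $\Gamma$ lies in a finite connected subgraph $\Lambda\supseteq\gamma$ with the following property. Put $\Delta=\Lambda\cup g(\Lambda)$, and let $Y$ be the image of $\Lambda\times[0,1]$ in $Z_g$. Then $Z_g$ deformation retracts to $Y$, and $(\pi_1\Lambda,\pi_1\Delta)$ is a window for $g_*$.
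\end{lemma}

\begin{proof}
Choose a finite connected subgraph $K$ containing the given subgraph, $\gamma$, and $B_{-1}\cup B_0\cup B_1$. Choose $N$ with $K\subseteq\bigcup_{|i|\le N}B_i$, and put $\Lambda=\bigcup_{j=0}^N g^j(K)$. Since $g(*)\in K\cap g(K)$, both $\Lambda$ and $\Delta$ are connected.

By (B1), the cells outside $B_0$ form finitely many sequences $\sigma_1,\sigma_2,\dots$. A sequence is either \emph{positive}, with $\sigma_i\subseteq B_i$ and $g(\sigma_i)=\sigma_{i+1}$, or \emph{negative}, with $\sigma_i\subseteq B_{-i}$ and $g(\sigma_{i+1})=\sigma_i$. We claim that the terms lying in $\Lambda$ form a nonempty initial segment. Certainly $\sigma_1\subseteq K$. Suppose $\sigma_{i+1}\subseteq g^j(K)$, with $j\le N$.
\begin{itemize}
\item For a negative sequence, (B1) and (B2) give $\sigma_{i+1+j}\subseteq K$. Thus $j<N$, and $\sigma_i\subseteq g^{j+1}(K)\subseteq\Lambda$.
\item For a positive sequence with $i\le N$, we have $\sigma_i\subseteq g^{i-1}(K)\subseteq\Lambda$. If $i>N$, then $j\ge1$, and $\sigma_i=g^{-1}(\sigma_{i+1})\subseteq g^{j-1}(K)$.
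\end{itemize}

By the claim, $Z_g$ is built from $Y$ in two steps. For each sequence of vertices we attach a ray at its endpoint. Then for each sequence of edges we attach a strip $[0,1]\times[0,\infty)$ along its whole boundary. A strip deformation retracts to its boundary, so $Z_g$ deformation retracts to $Y$.

Put $L=\pi_1\Lambda$ and $F_0=\pi_1\Delta$. Van Kampen's theorem for $Y$ gives condition (3) of Definition~\ref{def:window}. The groups $L$ and $\psi(L)$ are free factors of $\FF$ contained in $F_0$, which gives (1). By (3), $G_\psi$ is finitely generated, so (2) holds if $K$ is chosen large enough.
\end{proof}

\section{Nielsen moves and subgroups of free groups}

In this section $F$ is a free group with a finite basis $\cB$, where $|\cB|\ge3$, and $H\le F$ is finitely generated.

\subsection{Marked cosets}

The group $F$ acts transitively on $H\backslash F$ on the right, and the stabilizer of $Hu$ is $u^{-1}Hu$. The \emph{core} of $H$ is the union of the cyclically reduced loops in the Schreier graph of this action. It is a finite graph with edges labeled by $\cB$. For $\cL\subseteq\cB$, the subgroup $H$ is conjugate into $\gen{\cL}$ if and only if all labels in its core lie in $\cL$ \cite{Sta}.

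\begin{definition}
For $b\in\cB$, let $D_b(H)\subseteq H\backslash F$ be the set of cosets fixed by some reduced word whose first and last letters are both $b$. Put $m_b(H)=|D_b(H)|$.
\end{definition}

Such a word is cyclically reduced, so $D_b(H)$ lies in the core and $m_b(H)$ is finite. The number $m_b(H)$ depends only on the conjugacy class of $H$. Rotating and inverting cyclic words shows:
\begin{equation}\label{eq:square}
\text{if a cyclically reduced conjugate of some $h\in H$ contains $b^{\pm2}$, then $m_b(H)>0$.}
\end{equation}

\subsection{A single move}

Fix $x\in\cB$ and letters $p,q\in\cB-\{x\}$, possibly equal. Put $E=\gen{\cB-\{x\}}$.

\begin{definition}
A reduced word $v\in E$ is \emph{$(p,q)$-rich} if it contains the subwords $p^2bp^2$ and $q^2bq^2$ for every $b\in\cB-\{x\}$, and ends with $p^2cq^2$ for some $c\in\cB-\{x,q\}$.
\end{definition}

Concatenating the required positive words gives a rich word. Any reduced word in $E$ that ends with a rich word is rich.

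Let $v$ be $(p,q)$-rich, and let $\nu\in\Aut(F)$ fix $E$ pointwise and send $x$ to $xv$. Write a reduced word as $a_0x^{\epsilon_1}a_1\cdots x^{\epsilon_j}a_j$, with $\epsilon_i=\pm1$ and possibly empty \emph{syllables} $a_i\in E$. Then $\nu$ multiplies a syllable on the left by $v$ if it follows $x$, and on the right by $v^{-1}$ if it precedes $x^{-1}$. A syllable between letters of opposite sign is nontrivial and is replaced by a conjugate of itself. Hence \emph{no letter $x^{\pm1}$ cancels}. The same holds for cyclic words, and for $\nu^{-1}$ with $v^{-1}$ in place of $v$.

\begin{lemma}\label{lem:move}
With this notation, the following hold.
\begin{enumerate}
\item $m_x(H)\le m_p(\nu H)$. In case of equality, $D_x(H)$ and $D_p(\nu H)$ are $E$-invariant.
\item $m_x(\nu H)\le m_q(H)$. In case of equality, $D_x(\nu H)$ and $D_q(H)$ are $E$-invariant.
\item If $m_q(H)=m_p(\nu H)=0$, then $H$ is conjugate into $E$.
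\end{enumerate}
\end{lemma}

\begin{proof}
Identify the sets $H\backslash F$ and $\nu H\backslash F$ by $Hu\mapsto\nu(H)\nu(u)$. This respects the action of $E$. An element $h$ fixes a point in the first action if and only if $\nu(h)$ fixes it in the second.

(1) Call a factorization of the word $v=v'v''$ a \emph{$p$-cut} if $v'$ ends with $p$ and $v''$ begins with $p$. Let $\omega\in D_x(H)$ be fixed by a word $h$ that begins and ends with $x$. The reduced form of $\nu(h)$ is $h'v$, where $h'$ begins and ends with $x$. For any $p$-cut, the reduced word $v''h'v'$ fixes $\omega(v'')^{-1}$ in $\nu H\backslash F$, and it begins and ends with $p$. Thus
\[
D_x(H)\subseteq D_p(\nu H)\,v'' .
\]
This proves the inequality.

If equality holds, then $D_x(H)=D_p(\nu H)v''$ for every $p$-cut. Comparing two cuts shows that $D_p(\nu H)$ is invariant under the subword of $v$ between them. By richness, these subwords include $p$, which lies between two cuts in $p^5$, and $pbp$ for all $b\in\cB-\{x\}$. They generate $E$. So $D_p(\nu H)$ is $E$-invariant, and therefore equal to $D_x(H)$.

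(2) Let $\omega\in D_x(\nu H)$ be fixed by a word $h$ that begins and ends with $x$. Then $\nu^{-1}(h)=h'v^{-1}$, where $h'$ begins and ends with $x$. For any $q$-cut $v=v'v''$, the point $\omega v'\in H\backslash F$ is fixed by $(v')^{-1}h'(v'')^{-1}$. The inverse of this word begins and ends with $q$. Thus $D_x(\nu H)v'\subseteq D_q(H)$, which proves the inequality.

If equality holds, then $D_x(\nu H)v'=D_q(H)$ for every $q$-cut. So $D_q(H)$ is invariant under the subwords between $q$-cuts, and we conclude as in (1).

(3) Suppose $H$ is not conjugate into $E$. Then its core has an edge labeled $x$, so some $h\in H$ has a cyclically reduced form containing the letter $x$. Let $a$ be the syllable following this letter in the cyclic word. By \eqref{eq:square}, $a$ contains no $q^{\pm2}$. The corresponding syllable of the cyclic word of $\nu(h)$ is either $va$, or else $vav^{-1}$ with $a\ne1$.

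Write $v=v_0q^2$, where $v_0$ ends with $p^2c$ and $c\ne q$. Since $a$ contains no $q^{\pm2}$, the reduced form of $q^2a$ begins with $q$. For the same reason, if $a\ne1$, the reduced form of $q^2aq^{-2}$ begins and ends with letters $q^{\pm1}$. In both cases no letter of $v_0$ cancels. Hence the cyclically reduced form of $\nu(h)$ contains $p^2$, and \eqref{eq:square} contradicts $m_p(\nu H)=0$.
\end{proof}

\subsection{A cycle of moves}

Write $\cB=\cL\sqcup\{x_1,\dots,x_k\}$ with $k\ge2$, reading the indices of the $x_i$ modulo $k$. Put $E_i=\gen{\cB-\{x_i\}}$. Let $v_i\in E_i$ be $(x_{i+1},x_{i-1})$-rich, and let $\nu_i$ be the move $x_i\mapsto x_iv_i$. Define
\begin{equation}\label{eq:theta}
\theta=\nu_k\circ\dots\circ\nu_1,\qquad \mu(H)=m_{x_1}(H)-m_{x_k}(H).
\end{equation}

\begin{proposition}\label{prop:monotone}
If $H$ has infinite index in $F$, then $\mu(\theta H)\ge\mu(H)$, with equality only if $H$ is conjugate into $\gen{\cL}$.
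\end{proposition}

\begin{proof}
Put $H_0=H$ and $H_i=\nu_i(H_{i-1})$. For $0\le i\le k$, let $\alpha_i=m_{x_{i+1}}(H_i)$ and $\beta_i=m_{x_i}(H_i)$. Lemma~\ref{lem:move} gives
\[
\alpha_0\le\alpha_1\le\dots\le\alpha_k,\qquad \beta_0\ge\beta_1\ge\dots\ge\beta_k .
\]
Since $\mu(H)=\alpha_0-\beta_0$ and $\mu(\theta H)=\alpha_k-\beta_k$, the inequality follows.

Suppose equality holds, so that both sequences are constant. Apply the equality cases of Lemma~\ref{lem:move} to $\nu_1$ and to $\nu_2$. They show that each of the finite sets $D_{x_2}(H_1)$ and $D_{x_1}(H_1)$ is invariant under both $E_1$ and $E_2$. These subgroups generate $F$, which acts transitively on the infinite set $H_1\backslash F$. So both sets are empty, and all the $\alpha_i$ and $\beta_i$ vanish.

By Lemma~\ref{lem:move}(3), each $H_{i-1}$ is conjugate into $E_i$. As $\nu_i$ fixes $E_i$ pointwise, $H_i$ is conjugate to $H_{i-1}$. Thus $H$ is conjugate into every $E_i$, and no $x_i$ labels an edge of its core.
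\end{proof}

Richness also leaves us free to prescribe the image of $v_i$ in a quotient.

\begin{lemma}\label{lem:words}
Let $\pi\colon E\to G$ be a surjective, non-injective homomorphism from a free group, and let $w\in E$ be a nonempty reduced word. Every fiber of $\pi$ contains a reduced word ending with $w$.
\end{lemma}

\begin{proof}
Take $u$ in the fiber and a nontrivial cyclically reduced $z\in\ker\pi$. At least one of $zw$ and $z^{-1}w$ is reduced as written, say $zw$. If $M$ exceeds the length of $uw^{-1}$, then the reduced form of $uw^{-1}z^Mw$ ends with $w$.
\end{proof}

\section{Irreducible extensions and embeddings of mapping tori}

Theorems~\ref{thm:A} and \ref{thm:B} both come from the next proposition.

\begin{proposition}\label{prop:main}
Let $(L,F_0)$ be a window of rank $r$ for $\psi$. Let $F=F_0*F(\cN)$ have rank $n\ge\max\{r+2,3\}$, where $F(\cN)$ is free on a set $\cN$ of new letters. There is $\Phi\in\Aut(F)$ with $\Phi|_L=\psi|_L$ such that the homomorphism $G_\psi\to G_\Phi$ fixing $F_0$ and $t$ is injective and makes $\Phi$ an irreducible extension of $\psi$. Moreover, $G_\Phi$ is hyperbolic relative to $G_\psi$.
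\end{proposition}

The proposition is the union of Lemmas~\ref{lem:retract}, \ref{lem:periodic} and \ref{lem:relhyp} below. Applied to a window of least rank, it gives Theorem~\ref{thm:B}. We first deduce the other consequences.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\kappa$ from Lemma~\ref{lem:compress}. Take $\Lambda$, $\Delta$ and $Y$ from Lemma~\ref{lem:window}, with $\Lambda$ so large that $\kappa(Z_g)\subseteq\Lambda\times[0,1)$. Put $L=\pi_1\Lambda$ and $F_0=\pi_1\Delta$. Given $n\ge\max\{\rk F_0+2,3\}$, attach loops to $\Delta$ at $*$ to obtain a graph $\Theta$ of rank $n$. Let $\Phi\in\Aut(\pi_1\Theta)$ be given by Proposition~\ref{prop:main}.

Choose a maximal tree $T$ of $\Theta$ containing a maximal tree of $\Lambda$. On $\Lambda\cup T$, let $f$ collapse the edges outside $\Lambda$ and then apply $g$. The remaining edges of $\Theta$ represent a basis of a free factor complementary to $L$. Since $\Phi|_L=g_*|_L$, we can send them to edge paths in such a way that $[w]\mapsto[\gamma\cdot f(w)\cdot\gamma^{-1}]$ equals $\Phi$. Then $f$ is a homotopy equivalence.

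Because $f=g$ on $\Lambda$, the complex $Y$ is also a subcomplex of $Z_f$, and the two semiflows agree on $\Lambda\times[0,1)$. Therefore
\[
Z_g\xrightarrow{\ \kappa\ }Y\subseteq Z_f
\]
is a flow-preserving embedding. On fundamental groups, the first map inverts the isomorphism $\pi_1Y\to\pi_1Z_g$. So the composite is the homomorphism of Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\Phi\in\Aut(F)$ be an irreducible extension of $\psi$. The case $\rk F=1$ cannot occur if $\FF\ne1$, since then $G_\psi$ would have finite index in the torsion-free group $G_\Phi$ and could not be a proper retract. We exclude from the corollary the degenerate case $\FF=1$, $\rk F=1$, which does not arise in Theorems~\ref{thm:A} and \ref{thm:B}. Thus cyclic subgroups and proper free factors have infinite index in $F$.

Since $G_\psi\cap F=\FF$, Definition~\ref{def:ext}(2) shows that every periodic subgroup of $\Phi$ of infinite index is conjugate in $G_\Phi$ to a periodic subgroup of $\psi$. This proves the first assertion. It also shows that $\Phi$ is atoroidal and fully irreducible whenever $\psi$ has no periodic subgroups.

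Now suppose $\FF$ has infinite rank and $H$ is a periodic subgroup of $\psi$. The smallest free factor of $\FF$ containing $H$ is finitely generated, hence proper, and it is periodic by uniqueness. So a fully irreducible $\psi$ has no periodic subgroups. Together with Theorem~\ref{thm:B}, this answers Linton's question in infinite rank. In finite rank one may take $\psi$ itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Assume (1) and write $G=G_\psi$. By \cite[Corollary 1.2]{LinB}, $G$ contains no mapping torus of a nontrivial finitely generated free group. So $\psi$ has no periodic subgroups, and Theorem~\ref{thm:B} with the preceding proof gives (2). A proper retract of a torsion-free group has infinite index, so (2) implies (3). Finally, nontrivial subgroups of free-by-$\ZZ$ groups are free-by-$\ZZ$, so (3) implies (1) by the result of Linton and Mutanguha recalled in the introduction.
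\end{proof}

\subsection{Constructing the extension}

Keep the notation of Proposition~\ref{prop:main}. Extend a basis $\cL$ of $L$ to a basis of $F_0$, and add $\cN$ to obtain a basis $\cB$ of $F$. Since $|\cN|\ge2$, we may enumerate $\cB-\cL=\{x_1,\dots,x_k\}$ so that $x_1,x_k\in\cN$.

The groups $L$ and $\psi(L)$ are free factors of $F_0$ of the same rank, so $\psi|_L$ extends to an automorphism of $F_0$. Extend this to $\phi\in\Aut(F)$ by fixing each letter of $\cN$. We set
\[
\Phi=\phi\circ\theta,
\]
with $\theta$ as in \eqref{eq:theta}. For any choice of the rich words $v_i$ we have $\Phi|_L=\psi|_L$. Definition~\ref{def:window}(3) then gives a homomorphism $\iota\colon G_\psi\to G_\Phi$ fixing $F_0$ and $t$. It takes $\FF$ into $F$ and satisfies $\Phi\iota=\iota\psi$ on $\FF$.

\begin{lemma}\label{lem:retract}
The words $v_i$ can be chosen so that $\iota$ is injective and its image is a proper retract.
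\end{lemma}

\begin{proof}
Let $\rho\colon F\to G_\psi$ be the inclusion on $F_0$ and send every letter of $\cN$ to $t$. Define $\rho_0(w)=t^{-1}\rho(w)t$ and $\rho_k=\rho\circ\phi$. Both agree with $\psi$ on $L$ and send $\cN$ to $t$. For $0<i<k$, let $\rho_i\colon F\to G_\psi$ agree with $\rho_k$ on $\cL\cup\{x_1,\dots,x_i\}$ and with $\rho_0$ on the other basis elements.

We claim that $\rho_i|_{E_i}$ is surjective and not injective for $1\le i\le k$. Choose $y\in\cN-\{x_i\}$. The subgroup $L*\gen y$ of $E_i$ maps onto $\gen{\psi(L),t}=\gen{L,t}=G_\psi$. This proves the claim unless $E_i=L*\gen y$. In that case $n=\rk L+2$, and the assumption on $n$ forces $L=F_0\ne1$. Then for $1\ne\ell\in L$, the element $y^{-1}\ell y\,\psi(\ell)^{-1}$ is nontrivial and lies in the kernel.

By Lemma~\ref{lem:words}, there is an $(x_{i+1},x_{i-1})$-rich word $v_i\in E_i$ with
\[
\rho_i(v_i)=\rho_i(x_i)^{-1}\rho_{i-1}(x_i).
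\]
The maps $\rho_i$ and $\rho_{i-1}$ agree on $E_i$, so $\rho_i\circ\nu_i=\rho_{i-1}$. Therefore
\[
\rho\circ\Phi=\rho_k\circ\nu_k\circ\dots\circ\nu_1=\rho_0 .
\]
This says that $\rho$ extends to a homomorphism $G_\Phi\to G_\psi$ with $t\mapsto t$. The composite $\rho\iota$ fixes $F_0$ and $t$, so it is the identity. The retract is proper because $x_1t^{-1}$ is a nontrivial element of $\ker\rho$.
\end{proof}

From now on we fix these words and identify $G_\psi$ with its image.

\subsection{Periodic subgroups}

\begin{lemma}\label{lem:periodic}
If $H$ is a periodic subgroup of $\Phi$ of infinite index in $F$, then its normalizer in $G_\Phi$ is conjugate into $G_\psi$.
\end{lemma}

\begin{proof}
For $b\in\cN$, the automorphism $\phi$ fixes $b$ and preserves $\gen{\cB-\{b\}}$. So a reduced word begins and ends with $b$ if and only if its image under $\phi$ does. Hence $\phi$ preserves $m_{x_1}$, $m_{x_k}$ and $\mu$. By Proposition~\ref{prop:monotone}, the sequence $\mu(\Phi^jH)$ is nondecreasing. It is also periodic, so it is constant. The equality case now shows that every $\Phi^j(H)$ is conjugate in $F$ into $L$. After conjugating, assume $H\le L$.

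Let the \emph{degree} of an element of $G_\Phi$ be its exponent sum in $t$. For each $j\ge0$ we construct $s_j\in G_\psi$ of degree $j$ with $s_j^{-1}Hs_j\le L$. Start with $s_0=1$. Given $s_j$, the subgroup $H'=(s_jt)^{-1}H(s_jt)$ lies in $\psi(L)\le F_0$ and is conjugate in $F$ to $\Phi^{j+1}(H)$. So $w^{-1}H'w\le L\le F_0$ for some $w\in F$. Free factors are malnormal and $H'\ne1$, so $w\in F_0$. Put $s_{j+1}=s_jtw$.

Let $s$ normalize $H$. After inverting $s$ if necessary, it has degree $j\ge0$, so $s=s_jw$ with $w\in F$. The element $w$ conjugates $s_j^{-1}Hs_j\le L$ to $H\le L$. Malnormality of $L$ gives $w\in L$, and so $s\in G_\psi$.
\end{proof}

\subsection{Relative hyperbolicity}

The last lemma uses three known results.
\begin{enumerate}
\item[(R1)] For any $\Phi\in\Aut(F_n)$, the group $G_\Phi$ is hyperbolic relative to a finite, possibly empty, family of subgroups $H_i\rtimes\ZZ$. Each $H_i$ is a periodic subgroup whose conjugacy classes grow polynomially under $\Phi$. This is due to Gautero--Lustig, Ghosh and Dahmani--Li; see \cite[Theorem 4]{DL} and \cite[Proposition 1.4]{Lev}.
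\item[(R2)] A finitely generated undistorted subgroup of a finitely generated relatively hyperbolic group is relatively quasi-convex \cite[Theorem 1.5]{Hru}.
\item[(R3)] If an infinite malnormal, relatively quasi-convex subgroup $P$ contains a conjugate of each peripheral subgroup, then the ambient group is hyperbolic relative to $P$ \cite[Theorem 1.1]{Yan}. For the empty family this is \cite[Theorem 7.11]{Bow}.
\end{enumerate}

\begin{lemma}\label{lem:relhyp}
The subgroup $G_\psi$ is malnormal in $G_\Phi$, and $G_\Phi$ is hyperbolic relative to it.
\end{lemma}

\begin{proof}
Suppose $1\ne b\in G_\psi$ and $u^{-1}bu\in G_\psi$. Applying the retraction $\rho$ shows that $z=u\rho(u)^{-1}\in\ker\rho$ commutes with $b$. Assume $z\ne1$. Since $G_\Phi$ is torsion-free and $\rho(b)=b$, we have $\gen{z,b}\cong\ZZ^2$. This group meets $F$ in an infinite cyclic subgroup, which it normalizes and which is therefore periodic. By Lemma~\ref{lem:periodic}, $z$ is conjugate into $G_\psi$. This is impossible for a nontrivial element of $\ker\rho$. Hence $u=\rho(u)\in G_\psi$, proving malnormality.

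Next we show that the conjugacy class of $x_1$ grows exponentially. Under $\nu_i$, each occurrence of $x_i^{\pm2}$ in a cyclic word produces its own syllable $v_i^{\pm1}$, which contains $x_{i+1}^{\pm2}$ at least twice. The automorphism $\phi$ preserves the number of occurrences of $x_1^{\pm2}$. So the cyclic word $\Phi^j(x_1^2)$ has length at least $2^j$.

It follows that no $H_i$ in (R1) contains a nontrivial power of $x_1$, so each has infinite index in $F$. By Lemma~\ref{lem:periodic}, each $H_i\rtimes\ZZ$ is conjugate into $G_\psi$. A retract is undistorted, so (R2) and (R3) finish the proof.
\end{proof}

\section{The rank of the fiber}

\subsection{Two new generators are necessary}

\begin{lemma}\label{lem:magnus}
Let $\pi\colon F\to F'$ be a surjection of finitely generated free groups with $\rk F=\rk F'+1$. If $\Phi\in\Aut(F)$ preserves $\ker\pi$, then $\ker\pi$ contains a cyclic periodic subgroup of $\Phi$.
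\end{lemma}

\begin{proof}
By Nielsen reduction, $\ker\pi$ is the normal closure of a single basis element $e$ \cite[Proposition I.2.12]{LS}. Thus $e$ and $\Phi(e)$ have the same normal closure. By a theorem of Magnus \cite[Proposition II.5.8]{LS}, $\Phi(e)$ is then conjugate to $e^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Let $\psi$ be the identity of a free group $\FF$ of rank $r$. Its only window is $(\FF,\FF)$, so its width is $r$. Let $\Phi\in\Aut(F)$ be an irreducible extension of rank $n$. Let $\pi\colon G_\Phi\to\FF$ be the retraction onto $G_\psi=\FF\times\gen t$, followed by projection. Then $\pi|_F$ retracts $F$ onto $\FF$, and its kernel is $\Phi$-invariant. In particular $n\ge r$.

If $n=r$, then $\pi|_F$ is injective, because finitely generated free groups are Hopfian. So $F=\FF$, and $G_\psi$ is not a proper subgroup. If $n=r+1$, Lemma~\ref{lem:magnus} gives a periodic subgroup $\gen e\le\ker\pi$. By Definition~\ref{def:ext}(2), $e$ is conjugate into $G_\psi\cap F=\FF$, on which $\pi$ is injective. Both cases are contradictory.
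\end{proof}

\begin{example}
The bound is also attained by a fully irreducible automorphism. In our example $(\gen a,\gen{a,c_1})$ is a window of rank $2$. So $\psi$ has an irreducible extension of rank $4$.

Suppose $\Phi\in\Aut(F)$ were one of rank at most $3$, with retraction $\rho$. The group $\rho(F)$ is finitely generated and contains $\FF$. Hence it is a nonabelian free group containing $t^j$ for some $j\ge1$. If $\rho|_F$ is injective, then $\Phi^j$ is inner. Otherwise $\rk F=3$ and $\rk\rho(F)=2$, and Lemma~\ref{lem:magnus} applies. In neither case is $\Phi$ atoroidal, contrary to Corollary~\ref{cor:C}.
\end{example}

\subsection{No fixed rank suffices}

The obstruction comes from the standard argument that $F_n\rtimes\ZZ$ is virtually residually a finite $2$-group, with control on the index.

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $A$ be free on $a_1,\dots,a_m$, and identify $H_1(A;\ZZ/2)$ with the field of order $2^m$. Since $\Aut(A)$ surjects onto $\mathrm{GL}_m(\ZZ/2)$, some $\sigma\in\Aut(A)$ acts on this field as multiplication by an element of order $2^m-1$. Put $N=(2^m)!$. Let $\FF$ be free on the $a_i$ and on letters $c_j$, $j\in\ZZ$, and define
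\[
\psi(c_j)=c_{j+1},\qquad \psi(a_i)=c_1^{-iN}\,\sigma(a_i)\,c_1^{iN}.
\]
As in the running example, $\psi$ is induced by an end-periodic map, now with $m$ extra loops at $0$. The pair $L=A*\gen{c_0}$, $F_0=L*\gen{c_1}$ is a window. So $r(\psi)\le m+2$ and $\chi(G_\psi)=\rk L-\rk F_0=-1$.

\emph{The automorphism $\psi$ has no periodic subgroups.} Suppose $w\ne1$ lies in one. Then only finitely many letters occur in the cyclic words $\psi^l(w)$, $l\in\ZZ$. For $j\ne0$, the automorphism $\psi$ takes the subgroup generated by all letters other than $c_j$ onto the one generated by all letters other than $c_{j+1}$. So a cyclic word involves $c_j$ if and only if its image involves $c_{j+1}$. Iterating forward when $j\ge1$ and backward when $j\le0$, we see that no $c_j$ occurs in any $\psi^l(w)$.

If a cyclic word in $A$ involves two different letters $a_i$, then its image involves $c_1$. Hence every $\psi^l(w)$ is conjugate to a power of some $a_i$. By uniqueness of roots, there is an $i$ such that each $\sigma^l(a_i)$, $l\ge0$, is conjugate to a basis letter or its inverse. The orbit of $a_i$ in $H_1(A;\ZZ/2)$ then has at most $m$ elements. But it has $2^m-1>m$ elements, a contradiction.

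\emph{There is no embedding in small rank.} Suppose $G=G_\psi$ is a subgroup of $F\rtimes_\Phi\ZZ$, where $1\le\rk F=n<m$. We assume no relation between the two maps to $\ZZ$, and $t$ still denotes the stable letter of $G$. Let $d$ be the order of $\Phi$ on $H_1(F;\ZZ/2)$. By the Cayley--Hamilton theorem, the powers of this matrix are nonzero elements of an algebra of dimension at most $n$. So $d\le2^n-1<2^m-1$. The normal subgroup $G_1=G\cap(F\rtimes d\ZZ)$ of $G$ contains $t^d$ and $c_1^N$.

Let $Q$ be the normal closure of $A$ in $G$. In $H_1(G;\ZZ)$ we have $[a_i]=[\sigma(a_i)]$, and $\sigma-1$ has odd determinant on $H_1(A;\ZZ)$. So $A$ has finite image in $H_1(G;\ZZ)$, and therefore $Q\le F\cap G\le G_1$.

Consider the $\ZZ/2$-vector space $V=Q/[Q,G_1]Q^2$. The group $G$ acts on it by conjugation, and $G_1$ acts trivially. Since $c_1^N\in G_1$, the natural map $H_1(A;\ZZ/2)\to V$ carries the action of $\sigma$ to that of $t$. Now $t^d$ acts trivially on $V$, while $\sigma^d-1$ is invertible on $H_1(A;\ZZ/2)$. So this map is zero. Its image generates $V$ as a $G$-module, so $V=0$. That is,
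\begin{equation}\label{eq:perfect}
Q=[Q,G_1]Q^2.
\end{equation}

Put $P_1=F$ and $P_{j+1}=[P_j,F]P_j^2$. Free groups are residually finite $2$-groups, so $\bigcap_jP_j=1$. The quotient $P_{j+1}/P_{j+2}$ is generated by the classes of $[u,w]$ and $u^2$, with $u\in P_j$ and $w\in F$. These classes depend only on $uP_{j+1}$ and $wP_2$. Since $F\rtimes d\ZZ$ acts trivially on $P_1/P_2$, induction shows that it acts trivially on every $P_j/P_{j+1}$. By \eqref{eq:perfect}, $Q\le P_j$ then implies $Q\le P_{j+1}$. Thus $Q=1$, contradicting $A\le Q$.
\end{proof}

\end{document}
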